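\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Soc{\operatorname{Soc}}
\def\Ann{\operatorname{Ann}}
\def\Coker{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\gr{\operatorname{gr}}
\def\id{\mathrm{id}}
\def\m{\mathfrak m}
\def\q{\mathfrak q}
\def\fka{\mathfrak a}
\def\rmr{\mathrm r}
\def\calR{\mathcal R}
\def\calF{\mathcal F}
\def\calO{\mathcal O}
\def\calN{\mathcal N}
\def\calE{\mathcal E}
\def\calX{\mathcal X}

\title[Bass numbers and types of idealizations]{Bass numbers of idealizations and the range of their Cohen-Macaulay type}
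\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bass series of the idealization $R\ltimes M$ is computed for every Noetherian local ring $R$ and every finitely generated module $M$. This extends a formula of Goto, Kumashiro, and Loan for the Cohen-Macaulay type. When $R$ is Cohen-Macaulay, the values of $\rmr(R\ltimes M)-\rmr_R(M)$ on maximal Cohen-Macaulay modules are determined by a single finite-dimensional algebra. They need not fill the interval $[0,\rmr(R)]$, which answers a question of the same authors. If the tangent cone is a Cohen-Macaulay domain over an algebraically closed field and $R$ is not regular, only the two end points occur when $R$ has minimal multiplicity, and all values occur otherwise.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to compute all the Bass numbers of an idealization, and the second is to decide which Cohen-Macaulay types the idealizations over a given ring can have.

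Let $(R,\m,k)$ be a Noetherian local ring and $M$ a finitely generated $R$-module. The idealization $R\ltimes M$ is the local ring $R\oplus M$ with the product $(a,x)(b,y)=(ab,ay+bx)$. We write
$$I_R^M(t)=\sum_{i}\dim_k\Ext_R^i(k,M)\,t^i,\qquad P_M^R(t)=\sum_i\dim_k\Tor_i^R(k,M)\,t^i$$
for the Bass series and the Poincar\'e series of $M$, and set $I_R(t)=I_R^R(t)$. For $M\ne0$, the type $\rmr_R(M)$ is the first non-zero coefficient of $I_R^M(t)$, and $\rmr(R)=\rmr_R(R)$.

Reiten \cite{R} determined when $R\ltimes M$ is Gorenstein. Suppose that $R$ is Cohen-Macaulay and that $M$ is maximal Cohen-Macaulay (MCM), and set
$$\delta(M)=\rmr(R\ltimes M)-\rmr_R(M).$$
Goto, Kumashiro, and Loan \cite[Theorem 2.2]{GKL} showed that $0\le\delta(M)\le\rmr(R)$. Their main theorem \cite[Theorem 1.1]{GKL} states that if $R$ has a canonical module $\mathrm K_R$, then
\begin{equation}\label{gkl}
\delta(M)=\mu_R\bigl(\Coker[\Hom_R(M,\mathrm K_R)\otimes_RM\to \mathrm K_R]\bigr).
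\end{equation}
The modules with $\delta(M)=0$ are the residually faithful modules of Brennan and Vasconcelos \cite{BV}. Related results on the index of reducibility are given in \cite{An}.

We now state the results in the order in which they are proved. In Section 2 we remove all the hypotheses from \eqref{gkl} and treat every Bass number. Let $z_i(M)$ be the dimension of the kernel of the map
$$\Ext_R^i(k,R)\to\Ext_R^i(k,\mathbf R\!\Hom_R(M,M))$$
induced by the homothety, and set $Z_M(t)=\sum_iz_i(M)t^i$.

\begin{thm}\label{A}
For every Noetherian local ring $R$ and every finitely generated $R$-module $M$,
$$I_{R\ltimes M}(t)=\frac{I_R^M(t)-tI_R(t)+(1+t)Z_M(t)}{1-tP_M^R(t)}.$$
\end{thm}

In the situation of \eqref{gkl}, the lowest coefficient on the right is $\rmr_R(M)+z_d(M)$ with $d=\dim R$, so that $z_d(M)=\delta(M)$.

From Section 3 on, $R$ is a non-regular Cohen-Macaulay local ring of dimension $d$, and we study the set
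$$\Delta(R)=\{\delta(M)\mid M\text{ is a MCM $R$-module}\}\subseteq[0,\rmr(R)].$$
It contains $0$ and $\rmr(R)$. The question whether it is always the whole interval is raised in \cite[Section 2]{GKL}, and is answered affirmatively there for numerical semigroup rings \cite[Proposition 2.4]{GKL}. The answer is also affirmative if $d=0$, since $\delta(R/W)=\dim_kW$ for $W\subseteq\Soc R$. So let $d\ge1$. Let $\Omega$ be the $d$-th syzygy of $k$, and let $\Lambda$ be the ring $\End_R(\Omega)$ modulo the maps factoring through free modules. We set $V=\Ext_R^d(k,R)$ and $T=\Tor_{d-1}^R(k,k)$. We shall see that $\Lambda$ is a finite-dimensional $k$-algebra with a natural exact sequence
$$0\to k\to\Lambda\to V\otimes_kT\to0.$$
This algebra determines $\Delta(R)$, whatever the representation type of $R$ may be.

\begin{thm}\label{B}
An integer $n$ belongs to $\Delta(R)$ if and only if $V$ has an $n$-dimensional subspace $W$ such that the preimage of $W\otimes_kT$ is a subalgebra of $\Lambda$.
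\end{thm}

A MCM module with $\delta(M)=n$ is constructed explicitly from $W$. On the way we answer \cite[Question 4.2]{GKL} affirmatively (Proposition \ref{socle}).

In Section 4 we bound the gaps of $\Delta(R)$. For example, if $R$ is complete and $k$ is algebraically closed, there is no gap unless $\Omega$ has a repeated direct summand. In Section 5 we prove the following dichotomy.

\begin{thm}\label{C}
Suppose that $k$ is algebraically closed and that $\gr_\m R$ is a Cohen-Macaulay domain. Then
$$\Delta(R)=\begin{cases}\{0,\rmr(R)\}&\text{if $R$ has minimal multiplicity,}\\ [0,\rmr(R)]&\text{otherwise.}\end{cases}$$
\end{thm}

Hence the question of \cite{GKL} has a negative answer for normal domains of every dimension $d\ge2$. I do not know whether the Cohen-Macaulayness of $\gr_\m R$ is needed in Theorem \ref{C}; Theorem \ref{B} has no such hypothesis. Section 6 settles the case of dimension one.

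\begin{thm}\label{D}
If $d=1$, then
$$\Delta(R)=\{\dim_kC-1\mid C\text{ is a $k$-subalgebra of }(\m:\m)/\m\}.$$
For a field $k$, the equality $\Delta(R)=[0,\rmr(R)]$ holds for all one-dimensional non-regular Cohen-Macaulay local rings with residue field $k$ if and only if $k$ is algebraically closed or real closed.
\end{thm}

Intervals are intervals of integers, and subalgebras contain $1$. We denote by $\mu_R(*)$ the minimal number of generators, by $\ell_R(*)$ the length, and by $\Omega^i$ the $i$-th syzygy of $k$ in its minimal free resolution $(F_\bullet,\partial)$. We set $X^*=\Hom_R(X,R)$. Minimal multiplicity means that the multiplicity of $R$ equals $\mu_R(\m)-d+1$.

\section{The Bass series of general idealizations}

In this section $R$ is any Noetherian local ring, $M$ is any finitely generated $R$-module, and $A=R\ltimes M$. Let $\varepsilon:P\to M$ be a minimal free resolution. The homothety is represented by the map $\chi:R\to\Hom_R(P,M)$ with $\chi(1)=\varepsilon$. Let $C=\operatorname{Cone}(\chi)[-1]$, so that there is an exact triangle
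\begin{equation}\label{triangle}
C\to R\xrightarrow{\chi}\Hom_R(P,M)\to C[1].
\end{equation}
The resolution used in the next proof is the classical one underlying the formula for the Poincar\'e series of an idealization; see \cite{Gu,He}.

\begin{prop}\label{cone}
One has $I_A(t)=I_R^M(t)+I_R^C(t)/(1-tP_M^R(t))$.
\end{prop}

\begin{proof}
Let $Q_n=P[1]^{\otimes n}$ and $Q=\bigoplus_{n\ge0}Q_n$. We define an $A$-linear map $\tau$ on $X=A\otimes_RQ$ by
$$\tau(A\otimes Q_0)=0,\qquad \tau(a\otimes p\otimes w)=a\varepsilon(p)\otimes w\quad(p\in P[1],\ w\in Q_n).$$
It anticommutes with $1\otimes\partial_Q$, and $\tau^2=0$ because $M^2=0$ in $A$. We give $X$ the differential $1\otimes\partial_Q+\tau$. As a complex of $R$-modules, $X$ is the direct sum of $R$ and the mapping cones of the quasi-isomorphisms $P\otimes_RQ_n\to M\otimes_RQ_n$ for $n\ge0$. Hence $X$ is an $A$-free resolution of $R$.

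As a graded module, $\Hom_A(X,A)=\Hom_R(Q,R)\oplus\Hom_R(Q,M)$. Composition with $\tau$ kills the second summand, and it sends $\Hom_R(Q_n,R)$ to
$$\Hom_R(Q_{n+1},M)\cong\Hom_R(Q_n,\Hom_R(P,M))[-1]$$
by the map induced by $\chi$, up to the usual signs. Therefore, in the derived category of $R$,
$$\mathbf R\!\Hom_A(R,A)\simeq M\oplus\bigoplus_{n\ge0}\Hom_R(Q_n,C),$$
where the sum is finite in each degree. Here the $R$-structures coming from $R\to A$ and from $A\to R$ agree, because the composite of these maps is the identity.

Now $\Ext_A(k,A)=\Ext_R(k,\mathbf R\!\Hom_A(R,A))$, and
$$\Ext_R(k,\Hom_R(Q_n,C))=\Ext_R(k\otimes_RQ_n,C).$$
The complex $k\otimes_RQ_n$ has zero differential, and the generating series of its dimensions is $(tP_M^R(t))^n$. Summing over $n$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the adjunction just used, $\Hom_R(P,M)$ has Bass series $P_M^R(t)I_R^M(t)$. The image of $\Ext_R(k,\chi)$ has series $I_R(t)-Z_M(t)$. So \eqref{triangle} gives
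\begin{equation}\label{IC}
I_R^C(t)=Z_M(t)+t\bigl(P_M^R(t)I_R^M(t)-I_R(t)+Z_M(t)\bigr).
\end{equation}
Substituting this into Proposition \ref{cone}, we get the formula.
\end{proof}

The inequalities of \cite[Theorem 2.2]{GKL} now extend to all degrees.

\begin{cor}
Let $M\ne0$ and $g=\min\{\depth R,\depth_RM\}$. Then $\rmr(A)=\dim_k\Ext_R^g(k,M)+z_g(M)$. Moreover, coefficientwise,
$$I_R^M(t)\preceq I_A(t)\preceq\frac{I_R^M(t)+I_R(t)}{1-tP_M^R(t)}.$$
Equality holds on the left if and only if $M$ is semidualizing, and on the right if and only if $\Ext_R(k,\chi)=0$.
\end{cor}

\begin{proof}
We have $\depth A=g$, and the series $I_R^M$, $I_R$, $Z_M$ are divisible by $t^g$. This gives the first assertion. The rest follows from Proposition \ref{cone} and \eqref{IC}, because $0\preceq Z_M\preceq I_R$, and $I_R^C=0$ if and only if $C$ is exact.
\end{proof}

The equality for semidualizing modules is known (see \cite{FGR,HJ}), and the case $M=k$ of Theorem \ref{A} is covered by the work of Lescot \cite{Le} on fiber products.

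\section{Stable endomorphisms and the values of $\rmr(R\ltimes M)-\rmr_R(M)$}

For the rest of the paper, $R$ is a non-regular Cohen-Macaulay local ring of dimension $d\ge1$.

We need a theorem of Martsinkovsky \cite[Theorem 6]{Mar}: over a non-regular local ring, the natural map from $\Ext_R(k,k)$ to stable cohomology is injective. Its use here follows the idea of Avramov and Iyengar \cite{AI}. A morphism factoring through a perfect complex vanishes in stable cohomology, so the theorem gives the following.

\begin{lemma}\label{mart}
A morphism $k\to k[n]$ in the derived category of $R$ is zero if it factors through a perfect complex.
\end{lemma}

The next result answers \cite[Question 4.2]{GKL}. For parameter ideals, the case $i\ge d$ is \cite[Theorem 4.1]{GKL}, and the case $i=1$ is due to Corso and Polini \cite{CP}.

\begin{prop}\label{socle}
Let $\fka$ be an ideal of finite projective dimension, for instance a parameter ideal. Then $(\fka:_R\m)\Omega^i=\fka\,\Omega^i$ for all $i\ge0$.
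\end{prop}

\begin{proof}
Let $a\in\fka:_R\m$, and define $\rho:k\to R/\fka$ by $\rho(1)=a$. By Lemma \ref{mart} the map $\Ext_R^i(\rho,k)$ is zero. Hence so is its $k$-dual
$$\Tor_i^R(\rho,k):F_i/\m F_i\to\mathrm H_i(F_\bullet/\fka F_\bullet),\qquad y\mapsto[ay].$$
Thus $aF_i\subseteq\fka F_i+\partial F_{i+1}$, that is, $a\Omega^i\subseteq\fka\,\Omega^i$.
\end{proof}

We set $\Omega=\Omega^d$, $F=F_{d-1}$, and $N=\Omega^{d-1}$, so that
$$0\to\Omega\xrightarrow{\iota}F\to N\to0$$
is exact. For an $R$-module $X$, let
$$E(X)=\Ext_R^d(k,X)=\Hom_R(\Omega,X)/\{\sigma\iota\mid\sigma\in\Hom_R(F,X)\},$$
and let $[f]$ be the class of $f:\Omega\to X$. Then $V=E(R)$, $T=F/\m F$, and $E(F)=V\otimes_kT$. For $x\in X$ and $\varphi\in\Omega^*$, we denote by $x\varphi$ the map $\omega\mapsto\varphi(\omega)x$. For a MCM module $M$, we set
$$W(M)=\{[\varphi]\in V\mid[x\varphi]=0\text{ in }E(M)\text{ for all }x\in M\}.$$

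Let $\q$ be a parameter ideal. For MCM modules $X$ there is an isomorphism $E(X)\cong\Soc(X/\q X)$, natural in $X$ (\cite[Lemma 1.2.4]{BH}). It identifies $W(M)$ with $\Soc(R/\q)\cap\Ann_{R/\q}(M/\q M)$. By \cite[Proposition 2.1]{GKL}, the socle of $(R/\q)\ltimes(M/\q M)$ is the direct sum of this space and $\Soc(M/\q M)$. Hence
\begin{equation}\label{delta}
\delta(M)=\dim_kW(M)=\ell_R\bigl([(\q:_R\m)\cap(\q M:_RM)]/\q\bigr).
\end{equation}

We have $W(R)=0$, and $W(\Omega)=V$ by Proposition \ref{socle}. The latter says that every endomorphism of $\Omega$ which factors through a free module factors through $\iota$. Therefore $E(\Omega)=\Lambda$, and $\Lambda$ is a finite-dimensional $k$-algebra. The following sequence is an analogue, for a single syzygy, of the description of stable cohomology by Avramov and Veliche \cite{AV}.

\begin{lemma}\label{exact}
The sequence $0\to k\to\Lambda\xrightarrow{E(\iota)}V\otimes_kT\to0$ is exact, where $1\in k$ is sent to $[\id_\Omega]$.
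\end{lemma}

\begin{proof}
Recall that $\Ext_R^j(k,R)=0$ for $j<d$. So the connecting maps $\Ext_R^j(k,\Omega^j)\to\Ext_R^{j+1}(k,\Omega^{j+1})$ are bijective for $0\le j\le d-2$. Hence $\Ext_R^{d-1}(k,N)\cong k$ is spanned by the class $c$ of the surjection $F\to N$. In the exact sequence
$$0\to\Ext_R^{d-1}(k,N)\to E(\Omega)\to E(F)\to E(N),$$
the class $c$ is sent to $\pm[\id_\Omega]$. It remains to show that the last map is zero.

Let $\alpha$ be in its image. We view $c$ as a morphism $k\to N[d-1]$, whose cone is perfect. We claim that $\alpha=c[1]\circ\beta$ for some $\beta\in\Ext_R^1(k,k)$. This is clear if $d=1$, so let $d\ge2$. The image of $\alpha$ in $E(F_{d-2})$ is zero, since $\partial$ has entries in $\m$. Hence $\alpha$ comes from $\Ext_R^{d-1}(k,\Omega^{d-2})$. The connecting maps $\Ext_R^{j+1}(k,\Omega^j)\to\Ext_R^{j+2}(k,\Omega^{j+1})$ are surjective for $0\le j\le d-3$, and the claim follows.

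In the quotient of the bounded derived category by the perfect complexes, $c$ is invertible, and $\alpha$ is zero because it factors through $F[d]$. So $\beta$ is zero there, which means that it factors through a perfect complex. Lemma \ref{mart} gives $\beta=0$, whence $\alpha=0$.
\end{proof}

For a subspace $W$ of $V$, let $\Lambda_W$ be the preimage of $W\otimes_kT$ in $\Lambda$. Thus, for $g\in\End_R(\Omega)$,
\begin{equation}\label{member}
[g]\in\Lambda_W\iff[\lambda\iota g]\in W\ \text{ for all }\lambda\in F^*.
\end{equation}
Choose $\varphi_1,\dots,\varphi_n\in\Omega^*$ whose classes form a basis of $W$. We define a module $Y_W$, in the manner of Hochster's modifications \cite{Ho}, by the exact sequence
$$0\to\Omega^{\oplus n}\xrightarrow{\theta}R\oplus F^{\oplus n}\to Y_W\to0,$$
where $\theta(\omega_1,\dots,\omega_n)=\bigl(\sum_i\varphi_i(\omega_i),-\iota\omega_1,\dots,-\iota\omega_n\bigr)$.

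\begin{lemma}\label{Y}
The module $Y_W$ is MCM, and the kernel of the map $V\to E(Y_W)$ induced by $R\to Y_W$ is $W$. In particular, $W(Y_W)\subseteq W$.
\end{lemma}

\begin{proof}
The map $E(\theta)$ sends $([g_1],\dots,[g_n])$ to
$$\Bigl(\sum_i[\varphi_ig_i],-[\iota g_1],\dots,-[\iota g_n]\Bigr).$$
By Lemma \ref{exact}, the last $n$ components vanish if and only if $[g_i]=c_i[\id_\Omega]$ with $c_i\in k$. The first component is then $\sum_ic_i[\varphi_i]$. Hence $E(\theta)$ is injective, and its image meets $V\oplus0$ exactly in $W$. Since $\Omega$ and $R\oplus F^{\oplus n}$ are MCM, the long exact sequence of $\Ext_R(k,-)$ gives both assertions.
\end{proof}

In view of \eqref{delta}, Theorem \ref{B} is contained in the following.

\begin{thm}\label{criterion}
For a subspace $W$ of $V$, the following conditions are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $W=W(M)$ for some MCM $R$-module $M$.
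\item $\Lambda_W$ is a subalgebra of $\Lambda$.
\item $[\varphi g]\in W$ for all $\varphi\in\Omega^*$ and $g\in\End_R(\Omega)$ such that $[\varphi]\in W$ and $[g]\in\Lambda_W$.
\item $W=W(Y_W)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\{y_j\}$ be a basis of $F$ and $\{\lambda_j\}$ the dual basis.

(1) $\Rightarrow$ (3) Let $\varphi$ and $g$ be as in (3), and let $x\in M$. Since $[\varphi]\in W(M)$, we can write $x\varphi=\sigma\iota$ with $\sigma:F\to M$. Then
$$x(\varphi g)=\sigma\iota g=\sum_j\sigma(y_j)(\lambda_j\iota g).$$
By \eqref{member}, $[\lambda_j\iota g]\in W(M)$, so each summand has class zero in $E(M)$. Thus $[\varphi g]\in W(M)$.

(3) $\Rightarrow$ (4) Let $[\varphi]\in W$. By Lemma \ref{Y}, it suffices to show that $[x\varphi]=0$ in $E(Y_W)$ when $x$ is the image of an element $y$ of the $i$-th copy of $F$. By Lemma \ref{exact}, there is $g\in\End_R(\Omega)$ with $[\iota g]=[y\varphi]$, and then $[g]\in\Lambda_W$. Applying $E(\theta)$ to $[g]$ placed in the $i$-th component, we see that $[x\varphi]$ is the image of $[\varphi_ig]\in V$. By (3) we have $[\varphi_ig]\in W$, so this image is zero by Lemma \ref{Y}.

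(4) $\Rightarrow$ (1) This holds because $Y_W$ is MCM.

(3) $\Rightarrow$ (2) Let $[h],[g]\in\Lambda_W$ and $\lambda\in F^*$. Applying (3) to $\varphi=\lambda\iota h$, we get $[\lambda\iota hg]\in W$. Hence $[hg]\in\Lambda_W$.

(2) $\Rightarrow$ (3) Let $\varphi$ and $g$ be as in (3). By Lemma \ref{exact}, there are $h\in\End_R(\Omega)$ and $\psi\in\End_R(F)$ with $\iota h=y_1\varphi+\psi\iota$. Then $[h]\in\Lambda_W$, so that $[hg]\in\Lambda_W$. By \eqref{member},
$$[\varphi g]=[\lambda_1\iota hg]-[(\lambda_1\psi)\iota g]\in W.\qedhere$$
\end{proof}

The sequence of Lemma \ref{exact} does not change under completion. So we obtain the following, although MCM modules over $\widehat R$ need not come from $R$.

\begin{cor}\label{completion}
$\Delta(R)=\Delta(\widehat R)$.
\end{cor}

\section{Bounding the gaps of $\Delta(R)$}

The first bound holds for every $R$. Direct sum decompositions of $\Omega$, which appear in it, were studied by Takahashi \cite{T}.

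\begin{thm}\label{gap}
Let $b$ be the largest $k$-dimension of a simple $\Lambda$-module. Then consecutive elements of $\Delta(R)$ differ by at most $b$. If $k$ is algebraically closed, then $b$ is the largest multiplicity of an indecomposable direct summand of the $\widehat R$-module $\widehat\Omega$. In that case $\Delta(R)=[0,\rmr(R)]$ whenever $\widehat\Omega$ has no repeated summand.
\end{thm}

\begin{proof}
Since $W(\Omega)=V\ne0$, the module $\Omega$ has no non-zero free summand. Hence an endomorphism of $\Omega$ factoring through a free module has image in $\m\Omega$, and so lies in the Jacobson radical of $\End_R(\Omega)$. Thus $\End_R(\Omega)$ and $\Lambda$ have the same simple modules.

Choose right $\End_R(\Omega)$-submodules
$$\m\Omega^*=U_0\subset U_1\subset\dots\subset U_m=\Omega^*$$
with simple quotients, and let $W_i$ be the image of $U_i$ in $V$. Then $W_0=0$, $W_m=V$, and $\dim_kW_{i+1}/W_i\le b$. Let $[\varphi]\in W_i$ and $[g]\in\Lambda_{W_i}$. Writing $\varphi=\varphi'+\lambda\iota$ with $\varphi'\in U_i$ and $\lambda\in F^*$, we get
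$$[\varphi g]=[\varphi'g]+[\lambda\iota g]\in W_i.$$
So $\dim_kW_i\in\Delta(R)$ by Theorem \ref{criterion}, which proves the first assertion.

For the rest we may assume that $R$ is complete. If $k$ is algebraically closed, $\End_R(\Omega)$ modulo its radical is a product of matrix algebras over $k$, whose sizes are the multiplicities of the indecomposable summands of $\Omega$.
\end{proof}

The second bound says that gaps can come only from socle elements of order one.

\begin{thm}\label{flag}
Suppose that $G=\gr_\m R$ is Cohen-Macaulay, and let $\q$ be a parameter ideal which is a reduction of $\m$. Set $\overline R=R/\q$ and $s=\ell_R(\Soc\overline R\cap\m^2\overline R)$. Then $[0,s]\subseteq\Delta(R)$. In particular, $\Delta(R)=[0,\rmr(R)]$ if $\q:_R\m\subseteq\q+\m^2$.
\end{thm}

\begin{proof}
Let $\calR=\bigoplus_{j\in\mathbb Z}\m^jt^j$ be the extended Rees algebra and $u=t^{-1}$. Let $\calF_\bullet$ be a minimal graded free resolution of $L=\calR/(\m t)\calR=k[u]$. Then $\calF_\bullet/u\calF_\bullet$ is the minimal resolution of $k$ over $G$, so $\calF_{d-1}$ has a basis in degrees $\ge d-1$. Let $\calO\subseteq\calF_{d-1}$ be the $d$-th syzygy of $L$, and set $\calN=\calF_{d-1}/\calO$ and $\calE(-)=\Ext_\calR^d(L,-)$.

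We first note that $u$ is a non-zerodivisor on $\calE(\calN)$. Indeed, there is an exact sequence
$$\Ext_\calR^{d-1}(L,\calN)\to\Ext_G^{d-1}(k,\calN/u\calN)\to\calE(\calN)(1)\xrightarrow{u}\calE(\calN).$$
Since $\depth G=d$, the second term is spanned by the class of the surjection $\calF_{d-1}/u\calF_{d-1}\to\calN/u\calN$, as in the proof of Lemma \ref{exact}. This class lifts to the first term.

We call the functor $\calX\mapsto\calX/(u-1)\calX$ specialization. It is exact on graded modules, and a homogeneous element specializes to zero only if it is killed by a power of $u$. The complex $\calF_\bullet$ specializes to an $R$-free resolution of $k$, and $\calE(\calX)$ specializes to $E(\calX/(u-1)\calX)$. Let $\iota':\Omega'\to F'$ be the specialization of $\calO\subseteq\calF_{d-1}$. The specialized resolution is the direct sum of $F_\bullet$ and a contractible complex. Extending $\varphi$ and $g$ by zero, we see that it suffices to check Condition (3) of Theorem \ref{criterion} with $\iota'$ in place of $\iota$. Moreover, the kernel of $E(\iota')$ is spanned by $[\id_{\Omega'}]$, since the corresponding part of the proof of Lemma \ref{exact} does not use minimality.

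Write $\q=(x_1,\dots,x_d)$. Since $G$ is Cohen-Macaulay, $x_1t,\dots,x_dt,u$ is a regular sequence on $\calR$. Hence $\calR/(x_1t,\dots,x_dt)$ is the extended Rees algebra $\overline\calR$ of $\overline R$, and $\calE(\calR)\cong\Hom_\calR(L,\overline\calR)(d)$. Therefore $u$ is a non-zerodivisor on $\calE(\calR)$, and
$$\calE(\calR)_j\cong\Soc\overline R\cap\m^{j+d}\overline R.$$
The images $V^j$ of the spaces $\calE(\calR)_j$ form a decreasing filtration of $V$, with $\dim_kV^{2-d}=s$ and $V^j=0$ for $j\gg0$. Given $0\le n\le s$, choose $j\ge2-d$ and an $n$-dimensional subspace $W$ with
$$V^{j+1}\subseteq W\subseteq V^j.$$

Let $g\in\End_R(\Omega')$ satisfy $[\iota'g]\in W\otimes_RF'$. Since $j+(d-1)\ge1$, this class is the specialization of an element $\xi$ of degree one of $\calE(\calF_{d-1})=\calE(\calR)\otimes_\calR\calF_{d-1}$; here we multiply by powers of $u$ to lower the degrees to one. The image of $\xi$ in $\calE(\calN)$ specializes to zero, and hence is zero. So $\xi$ comes from an endomorphism of $\calO$ of degree one. Its specialization $g'$ satisfies $[\iota'g']=[\iota'g]$, whence
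$$g=c\cdot\id_{\Omega'}+g'+\sigma\iota'\qquad\text{for some }c\in R\text{ and }\sigma:F'\to\Omega'.$$

Now let $\varphi:\Omega'\to R$ satisfy $[\varphi]\in W$. Write $\varphi=\varphi'+\lambda\iota'$, where $\lambda\in F'^*$ and $\varphi'$ is the specialization of a map $\calO\to\calR$ of degree $j$. Then
$$[\varphi g]=c[\varphi]+[\varphi'g']+[\lambda\iota'g'].$$
We have $[\varphi'g']\in V^{j+1}\subseteq W$ and $[\lambda\iota'g']=[\lambda\iota'g]\in W$. Thus $[\varphi g]\in W$, and $n\in\Delta(R)$ by Theorem \ref{criterion}.
\end{proof}

\section{The case where the tangent cone is a domain}

In this section $k$ is algebraically closed. The following lemma is a form of the first case of Green's $K_{p,1}$ theorem \cite{Gr} (see also \cite{NP}). We give a proof which is valid in every characteristic.

\begin{lemma}\label{green}
Let $G$ be a two-dimensional standard graded Cohen-Macaulay domain over $k$, with multiplicity $e$ and $\dim_kG_1=c+2$. If $G/(x,y)$ has a non-zero socle element of degree one for some linear system of parameters $x,y$, then $e=c+1$.
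\end{lemma}

\begin{proof}
The dimension $p\ge1$ of the degree one part of the socle does not depend on $x,y$, since it equals $\dim_k\Ext_G^2(k,G)_{-1}$. Consider the curve $X=\operatorname{Proj}G\subseteq\mathbb P^{c+1}$, where $c\ge1$. A general hyperplane $H=\{x=0\}$ meets $X$ in a set $Z$ of $e$ reduced points, and $G/(x)$ is the coordinate ring of $Z$.

Let $S\subseteq k^Z$ be the space of the functions $a/y$ with $a\in G_1$. Then $1\in S$ and $\dim_kS=c+1$. The subalgebra
$$B=\{b\in k^Z\mid bS\subseteq S\}$$
is contained in $S$ and does not depend on $y$, and $B/k$ is the degree one part of $\Soc(G/(x,y))$. So $B$ consists of the functions which are constant on the blocks of a partition of $Z$ into $p+1\ge2$ blocks.

The triples $(z,z',H)$, where $z\ne z'$ are points of $X\cap H$, form an irreducible variety of dimension $c+1$. This is also the dimension of the space of hyperplanes. The condition that $z$ and $z'$ lie in the same block is constructible, so either it or its negation holds outside a closed subset of dimension at most $c$. Hence, for general $H$, either all pairs of distinct points of $Z$ lie in a common block, or none does. The first alternative is impossible. Thus $B=S=k^Z$, and $e=c+1$.
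\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $G=\gr_\m R$. We have $d\ge2$, because a standard graded domain of dimension at most one over $k$ is a polynomial ring. Choose $x_1,\dots,x_{d-2}\in\m$ whose initial forms are general linear forms, and set $R'=R/(x_1,\dots,x_{d-2})$. Since $G$ is Cohen-Macaulay, the tangent cone $G'$ of $R'$ is the quotient of $G$ by these forms. By Bertini's theorem, $G'$ is a two-dimensional Cohen-Macaulay domain. The rings $R$ and $R'$ have the same multiplicity $e$, the same embedding codimension, and the same type.

Suppose that $R$ does not have minimal multiplicity. Extend $x_1,\dots,x_{d-2}$ to a system of parameters generating a reduction $\q$ of $\m$. By Lemma \ref{green}, the tangent cone of $R/\q$ has no non-zero socle element of degree one. Hence $\q:_R\m\subseteq\q+\m^2$, and $\Delta(R)=[0,\rmr(R)]$ by Theorem \ref{flag}.

Suppose that $R$ has minimal multiplicity, so that $\rmr(R)=e-1$. By \eqref{delta} we have $\Delta(R)\subseteq\Delta(R')$, so we may assume that $d=2$. An integral curve of minimal degree is a rational normal curve. Hence $G$ is the $e$-th Veronese subring of a polynomial ring $k[X,Y]$. Choose $x,y\in\m$ with initial forms
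$$x^*=X^e,\qquad y^*=Y^{e-1}(X+Y),$$
and set $\q=(x,y)$. Then $\m^2=\q\m$ and $\q:_R\m=\m$.

Let $M$ be a MCM module, $I=\q M:_RM$, and $n=\delta(M)$. By \eqref{delta}, $n=\ell_R(I/\q)$. For $a,b\in I$, write $ab=xv+yw$. For every $\eta\in M$ we have $x(v\eta)+y(w\eta)\in\q^2M$. Since $x,y$ is an $M$-regular sequence, it follows that $v\eta,w\eta\in\q M$. Thus $v,w\in I$, and $I^2=\q I$.

Let $a_1,\dots,a_n\in G_1$ be the initial forms of elements of $I$ giving a basis of $I/\q$. Then $1,a_1,\dots,a_n$ is part of a basis of the free $k[x^*,y^*]$-module $G$. Set $z=Y/X$ and $f=y^*/x^*=z^{e-1}(z+1)$. Because $I^2=\q I$, the subspace
$$K=k(f)+\sum_{i=1}^nk(f)\,\frac{a_i}{x^*}$$
of $k(z)$ is a subring. Hence it is a field, of degree $n+1$ over $k(f)$.

Exactly two places of $k(z)$ lie over the place $f=0$ of $k(f)$. They are $z=0$ and $z=-1$, and the latter has ramification index one. If they restrict to the same place of $K$, then this is the only place of $K$ over $f=0$, and its ramification index is one. So $K=k(f)$. Otherwise, $z=-1$ is the only place of $k(z)$ over its restriction to $K$, again with ramification index one. So $K=k(z)$. Therefore $n=0$ or $n=e-1$. Both values occur, since $\delta(R)=0$ and $\delta(\Omega)=\rmr(R)$.
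\end{proof}

\begin{ex}
Let $d,n\ge2$, and let $R$ be the completion of the $n$-th Veronese subring of $k[X_1,\dots,X_d]$. It has minimal multiplicity exactly when $d=2$ or $(d,n)=(3,2)$. Hence
$$\Delta(R)=\begin{cases}\{0,n-1\}&\text{if }d=2,\\ \{0,3\}&\text{if }(d,n)=(3,2),\\ [0,\rmr(R)]&\text{otherwise.}\end{cases}$$
Adjoining power series variables to the rings with $d=2$, we get a normal domain with $\Delta(R)=\{0,\rmr(R)\}$ for every dimension at least two and every type.
\end{ex}

\section{The case where $d=1$}

We again allow $k$ to be arbitrary, and assume that $d=1$. Then $\Omega=\m$, $F=R$, and $T=k$. Identifying $\End_R(\m)$ with the subring $\m:\m$ of the total ring of fractions, we have $\Lambda=(\m:\m)/\m$ and $V=\Lambda/k$.

\begin{proof}[Proof of Theorem \ref{D}]
The subspaces $\Lambda_W$ are exactly the subspaces of $\Lambda$ containing $k$, and $\dim_k\Lambda_W=\dim_kW+1$. So the first assertion follows from Theorem \ref{criterion}.

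Suppose that $k$ is algebraically closed or real closed. It is enough to show that every finite-dimensional commutative $k$-algebra $C$ with $\dim_kC\ge2$ has a subalgebra of codimension one. The residue fields of $C$ have degree at most two over $k$. If one of them has degree two, let $J$ be the corresponding maximal ideal. Otherwise, a composition series of $C$ contains an ideal $J$ of codimension two. In either case $k+J$ is a subalgebra of codimension one.

Suppose that $k$ is neither algebraically closed nor real closed. By the Artin-Schreier theorem, it has a field extension $L$ of finite degree $n\ge3$. Let $R=k+tL[[t]]$. This is a one-dimensional Noetherian local domain with $\m=tL[[t]]$ and $\m:\m=L[[t]]$. Hence $\Lambda=L$ and $\rmr(R)=n-1$. Every $k$-subalgebra of $L$ is a field whose degree divides $n$. Since $n-1$ does not divide $n$, we get $n-2\notin\Delta(R)$.
\end{proof}

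The last construction shows that the result of \cite{GKL} on numerical semigroup rings does not extend to all one-dimensional domains.

\begin{ex}
Let $R=\mathbb Q+tL[[t]]$. If $L=\mathbb Q(\sqrt[3]{2})$, then $\rmr(R)=2$ and $\Delta(R)=\{0,2\}$. If $L$ is a Galois extension of $\mathbb Q$ with cyclic group of order $n\ge2$, then $\rmr(R)=n-1$ and $\Delta(R)=\{m-1\mid m\text{ is a positive divisor of }n\}$.
\end{ex}

\end{document}
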